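\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title[Type II singularities and constant blowup limits]{Type II Singularities of the Navier-Stokes Equations and Constant Blowup Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the Type II singular points of suitable weak solutions to the three dimensional Navier-Stokes equations. At such a point, along a sequence of scales, asymptotically all of the $L_3$ mass lies where the rescaled velocity is uniformly close to a non-zero constant. This never happens at a Type I point. Consequently, the assumption $v\in L_\infty(0,T;\dot B^{-1}_{\infty,\infty})$, under which Seregin and Zhou bounded the scaled energy quantities, can be replaced by a bound in any critical space of space-time distributions, or by a bound on $r\inf_{Q(z,r)}|v|$. At small scales, we also lower the sixth power of the Besov norm in their estimate to $4$ for the energy, $5$ for the dissipation and $21/4$ for the cubic quantity.
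\end{abstract}

\maketitle

\section{Introduction}

Seregin and Zhou \cite{SZ} proved that a suitable weak solution which is bounded in $\dot B^{-1}_{\infty,\infty}(\mathbb R^3)$ can only have singularities of Type I. The purpose of this paper is to replace their assumption by one that is necessary as well as sufficient, and to sharpen their estimate. We begin with the terminology.

For $z=(x,t)$, let $Q(z,r)=B(x,r)\times]t-r^2,t[$. The centre is omitted when it is the origin, and $B=B(1)$, $Q=Q(1)$. The mean value of $g$ over a set $P$ is denoted by $(g)_P$. All our results are local, so we work in $Q$.

\begin{definition}\label{sws}
A pair $v$, $q$ is a suitable weak solution in $Q$ if

(i) $v\in L_\infty(-1,0;L_2(B))$, $\nabla v\in L_2(Q)$ and $q\in L_{3/2}(Q)$;

(ii) $\partial_tv+v\cdot\nabla v-\Delta v=-\nabla q$ and ${\rm div}\,v=0$ in the sense of distributions;

(iii) for every non-negative $\varphi\in C_0^\infty(B\times]-1,1[)$ and a.a. $t\in]-1,0[$,
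$$\int\limits_B\varphi|v(x,t)|^2dx+2\int\limits_{-1}^t\int\limits_B\varphi|\nabla v|^2dz\le\int\limits_{-1}^t\int\limits_B\Big(|v|^2(\partial_t\varphi+\Delta\varphi)+v\cdot\nabla\varphi\,(|v|^2+2q)\Big)dz.$$
\end{definition}

The scaled energy quantities are
$$A(z,r)=\esssup_{t-r^2<s<t}\frac1r\int\limits_{B(x,r)}|v(y,s)|^2dy,\qquad E(z,r)=\frac1r\int\limits_{Q(z,r)}|\nabla v|^2,$$
$$C(z,r)=\frac1{r^2}\int\limits_{Q(z,r)}|v|^3,\qquad D(z,r)=\frac1{r^2}\int\limits_{Q(z,r)}|q|^{\frac32}.$$
We put $G=\max\{A,E,C\}$ and $Y=C+D$, and again omit $z$ when $z=0$. In this notation, the estimate of \cite{SZ} for solutions in the whole space reads
\begin{equation}\label{old}
G(r)\le c\big\{r^{\frac12}Y(1)+M^2+M^6\big\},\qquad M=\esssup_t\|v(\cdot,t)\|_{\dot B^{-1}_{\infty,\infty}(\mathbb R^3)},
\end{equation}
where $\|g\|_{\dot B^{-1}_{\infty,\infty}}=\sup_{s>0}\sqrt s\,\|e^{s\Delta}g\|_{L_\infty}$.

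\begin{definition}
The origin is a regular point if $v\in L_\infty(Q(r))$ for some $r>0$, and a singular point otherwise. A singular point is of Type I if $\sup_{0<r\le1}G(r)<\infty$, and of Type II if not.
\end{definition}

The definition in \cite{SZ} uses the minimum of $A,E,C$ instead of $G$, so Type I in our sense implies Type I in theirs.

For $\rho\ge2$, let $J_\rho$ be the set of all $z\in Q$ such that $b=v(z)\ne0$,
$$Q(z,\rho/|b|)\subset Q,\qquad\text{and}\qquad|v-b|\le|b|/\rho\quad\text{a.e. in }Q(z,\rho/|b|).$$
In other words, if we rescale the solution about $z$ so that its speed at $z$ is one, it stays within $1/\rho$ of a constant unit vector throughout $Q(\rho)$. The set $J_\rho$ is measurable and is defined up to a null set. Its contribution to $C(r)$ is
$$C_\rho(r)=\frac1{r^2}\int\limits_{Q(r)\cap J_\rho}|v|^3.$$

Our first theorem needs no assumption beyond suitability.

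\begin{theorem}\label{main}
There are absolute constants $c$ and $k$ such that every suitable weak solution in $Q$ satisfies
\begin{equation}\label{mainest}
G(r)+D(r)\le c\Big\{r^{\frac12}Y(1)+\rho^k+\sup_{r\le s\le1}C_\rho(s)\Big\}
\end{equation}
for all $\rho\ge2$ and $0<r\le\frac12$. Moreover, if the origin is a singular point, the following holds.

{\rm(i)} If it is of Type II, there is a sequence $r_j\to0$ such that
$$\lim_{j\to\infty}C_\rho(r_j)/C(r_j)=1\qquad\text{for every }\rho\ge2.$$

{\rm(ii)} If it is of Type I, there is a number $N$ such that $C_\rho(r)/C(r)\le N/\rho$ for all $\rho\ge2$ and $0<r\le1$.
\end{theorem}

Thus non-zero constants are the typical blowup limits at a Type II point, and anything that rules them out gives a Type I bound. Condition (a) below is the uniform Type I condition used in \cite{AB}.

\begin{corollary}\label{equiv}
For a suitable weak solution in $Q$, the following are equivalent. The suprema are taken over all $Q(z,r)\subset Q(R)$.

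{\rm(a)} $\sup G(z,r)<\infty$ for some $R\in]0,1]$.

{\rm(b)} $\sup\big(r\essinf_{Q(z,r)}|v|\big)<\infty$ for some $R\in]0,1]$.

{\rm(c)} $\sup r|(v)_{Q(z,r)}|<\infty$ for some $R\in]0,1]$.

{\rm(d)} There are no sequences $z_j\to0$, with $t_j\le0$, and $r_j\to0$ for which the functions $r_jv(x_j+r_jx,t_j+r_j^2t)$ converge to a non-zero constant vector in $L_\infty(Q(a))$ for every $a>0$.

Moreover, there is an absolute $\varepsilon>0$ such that the origin is a regular point if the supremum in {\rm(b)} or in {\rm(c)} is at most $\varepsilon$ for some $R$.
\end{corollary}

The space $\dot B^{-1}_{\infty,\infty}$ is the largest critical space of functions of $x$, but $L_\infty(\dot B^{-1}_{\infty,\infty})$ is just one of many critical spaces of functions of $(x,t)$. The corollary covers all of them. Indeed, let $\mathcal X$ be a normed space, continuously embedded in $\mathcal D'(\mathbb R^4)$, whose norm is invariant under translations and the Navier-Stokes scaling. Suppose that $v$ is the restriction of an element of $\mathcal X$. Testing the rescaled functions in (d) with $a^{-5}\phi(x/a,t/a^2)$, where $\phi\in C_0^\infty(Q)$ has unit integral, we see that a constant limit $b$ satisfies $|b|\le c/a$ for all $a$. Hence (d) holds.

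The exponent $k$ in \eqref{mainest} is large. Good exponents are obtained if closeness to a constant is measured in the mean, over the time that the fluid needs to cross a ball.

\begin{definition}
Let $b\ne0$. A cylinder $P=B(x,\ell)\times]t-\ell/|b|,t[$ is called a jet with velocity $b$ and radius $\ell$ if $(|v-b|)_P\le|b|/2$.
\end{definition}

\begin{theorem}\label{jets}
Let $v$, $q$ be a suitable weak solution in $Q$, and let $M\ge1$, $0\le\beta<\frac12$. Assume that, for every $0<r\le1$, all jets contained in $Q(r)$ satisfy
\begin{equation}\label{jetcond}
|b|\ell\le M(|b|r)^\beta.
\end{equation}
Then, for $0<r\le\frac14$,
\begin{equation}\label{jet1}
G(r)+D(r)\le c(\beta)\big\{r^{\frac12}Y(1)+M^{\frac6{1-2\beta}}\big\}.
\end{equation}
If $\beta=0$, then in addition
\begin{equation}\label{jet2}
\frac{A(r)}{M^4}+\frac{E(r)}{M^5}+\frac{C(r)+D(r)}{M^{21/4}}\le c\big\{1+M^{-\frac72}r^{\frac12}Y(1)\big\}.
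\end{equation}
\end{theorem}

Let us compare this with \eqref{old}. Fix $\phi\in C_0^\infty(B)$ with $0\le\phi\le1$ and $(\phi)_B\ge\frac34$. The identity
$$\langle g,\phi\rangle=\langle e^\Delta g,\phi\rangle-\int_0^1\langle e^{s\Delta}g,\Delta\phi\rangle ds$$
gives $|\langle g,\phi\rangle|\le c\|g\|_{\dot B^{-1}_{\infty,\infty}}$. On a jet, the mean of $\phi((\cdot-x)/\ell)v$ has length at least $|b|/4$. By scaling, \eqref{jetcond} therefore holds with $\beta=0$ and
$$M=\max\{1,c\|v\|_{L_\infty(\dot B^{-1}_{\infty,\infty})}\}.$$
So \eqref{jet1} recovers \eqref{old} for norms larger than one, and \eqref{jet2} improves it as $r\to0$. Small norms are covered by the regularity criterion mentioned in \cite{SZ}.

Positive values of $\beta$ allow much more. For instance, it suffices that, for some $0\le\alpha<1$, the spatial means of $v$ over balls of radius $\ell$ inside $Q(r)$ are $O(\ell^{-1}(r/\ell)^\alpha)$; then $\beta=\alpha/(1+\alpha)$. Also, every jet in $Q(r)$ satisfies $|b|^2\ell^3\le crA(r)$. Hence \eqref{jetcond} with $\beta=\frac13$ and some $M$ is both necessary and sufficient for the boundedness of $G(r)$.

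Type I bounds were known to follow from the boundedness of one of $A$, $E$, $C$ \cite{S06}, from weak Serrin conditions, and from scaled $L_l(L_s)$ bounds with $3/s+2/l<2$; see \cite{SeZa} and \cite[Lemmas 2.5 and 2.6]{AB}. When imposed in all cylinders, each of the velocity conditions here implies (b) directly, and (b) shows that any exponents $s,l>0$ are admissible. The Besov assumption has since been used for bounded ancient solutions in \cite[Lemma 6.1]{Liu}, and with a double logarithmic loss for axially symmetric solutions in \cite{CTZ}. That blowup limits may be constant is familiar from \cite{KNSS}. Lei and Zhang \cite{LZ} showed that axially symmetric solutions are close to constants near suitable maximum points of the speed. Such solutions have no Type I singularities \cite{S20}, so for them each of (a)--(d) is equivalent to regularity.

We borrow several ideas. The multiplicative inequality used in \cite{SZ} is replaced by a pointwise inequality in the spirit of Hedberg \cite{H}. Maximal functions were combined with Galilean invariance and $\varepsilon$-regularity by Vasseur \cite{V}, for a different purpose. The iteration in Lemma \ref{iter} is that of \cite{S06,SZ}. The change of viscosity behind \eqref{jet2} is related to the Euler scaling used in \cite{S23}.

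We do not exclude Type I singularities. In particular, whether solutions in $L_\infty(\dot B^{-1}_{\infty,\infty})$ are regular remains open. We also do not know whether the exponents in \eqref{jet2}, or the restriction $\beta<\frac12$, are optimal.

\section{Proof of the Main Results}

We shall need a viscosity $0<\nu\le1$. By a $\nu$-solution we mean a pair as in Definition \ref{sws}, with $\Delta$ replaced by $\nu\Delta$ and $|\nabla v|^2$ by $\nu|\nabla v|^2$. The local energy inequality and the usual splitting of the pressure give, with constants independent of $\nu$,
\begin{equation}\label{energy}
A(z,r)+\nu E(z,r)\le c\big(1+Y(z,2r)\big),
\end{equation}
\begin{equation}\label{pressure}
Y(z,\theta r)\le c\big(\theta D(z,r)+\theta^{-2}C(z,r)\big),\qquad0<\theta\le1;
\end{equation}
see \cite{S06,SZ}. For $\nu=1$ we use three more known facts.

(F1) If $\int_Q(|v|^3+|v||q|)+\int_{-1}^0\|q\|_{L_1(B)}^{5/4}dt$ is below an absolute constant, then $|v|\le c$ a.e. in $Q(\frac12)$ \cite[Proposition 1]{CKN}.

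(F2) There is an absolute $\varepsilon_1>0$ such that, if $Y(z,r)\le\varepsilon_1$, then $v$ is H\"older continuous in the closure of $Q(z,r/2)$, with a norm bounded in terms of $r$ only. Almost every point has a neighbourhood in which $v$ is continuous \cite{CKN,Lin,LS}.

(F3) A sequence of suitable weak solutions in $Q$ with bounded $Y(1)$ has a subsequence whose velocities converge in $L_3(Q(\frac34))$ to the velocity of a suitable weak solution \cite{Lin}.

\begin{lemma}\label{iter}
There is an absolute $\eta_0\in]0,1[$ with the following property. Let $0<r\le R$, let $H_0,H_1\ge0$, and let a $\nu$-solution in $Q(R)$ satisfy
$$C(s)\le\eta_0Y(4s)+H_0+H_1(s/R)^{\frac12}\qquad\text{whenever }r\le s\le R/4.$$
Then $Y(r)\le c\{H_0+(Y(R)+H_1)(r/R)^{\frac12}\}$.
\end{lemma}

\begin{proof}
We may take $R=1$. For $\theta\le\frac14$ and $4r\le s\le1$, inequality \eqref{pressure} at radius $s/4$ gives
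$$Y(\theta s)\le c_0(\theta+\eta_0\theta^{-2})Y(s)+c_0\theta^{-2}(H_0+H_1s^{\frac12}).$$
Fix $\theta$ so that $2c_0\theta\le\frac12\theta^{1/2}$, and let $\eta_0=\theta^3$. By induction,
$$Y(\theta^j)\le c\{H_0+(Y(1)+H_1)\theta^{j/2}\}$$
as long as $\theta^j\ge r$. Finally, $Y(r)\le\theta^{-2}Y(\theta^j)$ if $\theta^{j+1}<r\le\theta^j$.
\end{proof}

The next lemma is essentially contained in \cite{GP}. Its point is that $\frac{10}7<\frac32$.

\begin{lemma}\label{low}
Let $v$, $q$ be a suitable weak solution in $Q$, and let $X$ be the norm of $|v|^2+|q|$ in $L_{10/7}(Q)$. Then
$$\|v\|^2_{L_{10/3}(Q(1/2))}\le c(X+X^2).$$
There are absolute constants $\varepsilon_*>0$ and $c_*\ge1$ such that $X\le\varepsilon_*$ implies $|v|\le c_*$ a.e. in $Q(\frac14)$.
\end{lemma}

\begin{proof}
Test the local energy inequality with $\varphi^2$, where $\varphi$ is a cut-off function equal to one in $Q(\frac12)$. By the Sobolev and H\"older inequalities,
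$$\|\varphi v\|^2_{L_{10/3}(Q)}\le c\Big(\esssup_t\int\limits_B|\varphi v|^2dx+\int\limits_Q|\nabla(\varphi v)|^2\Big)\le cX+cX\|\varphi v\|_{L_{10/3}(Q)}.$$
This gives the first claim. Since $\int|v||q|\le\|v\|_{L_{10/3}}\|q\|_{L_{10/7}}$, the second one follows from (F1), rescaled to $Q(\frac12)$.
\end{proof}

In the next two lemmas, $v$, $q$ is a $\nu$-solution in $Q(2)$. We take $v$ weakly continuous in time with values in $L_2$, and extend $f=|v|^2+|q|$ and $|\nabla v|$ by zero. Let $\mathcal M_x$ be the centred maximal operator in space, let $\mathcal M_tg(t)=\sup_{\tau>0}(|g|)_{]t-\tau,t[}$, and put
$$F=\big(\mathcal M_t\mathcal M_x(f^{\frac{10}7})\big)^{\frac7{10}},\qquad\Gamma=\mathcal M_t\mathcal M_x|\nabla v|.$$
The maximal theorem in $L_{21/20}$ and in $L_2$ gives
\begin{equation}\label{max}
\int F^{\frac32}\le cY(2),\qquad\int\Gamma^2\le cE(2).
\end{equation}
Write $P(z,\ell,\tau)=B(x,\ell)\times]t-\tau,t[$. For every such cylinder $P$ with top centre $z$,
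\begin{equation}\label{means}
(f)_P\le\big((f^{\frac{10}7})_P\big)^{\frac7{10}}\le F(z),\qquad(|\nabla v|)_P\le\Gamma(z).
\end{equation}

\begin{lemma}\label{osc}
For a.a. $z\in Q(2)$, and all $0<\ell\le L$ and $\tau>0$ such that $P(z,L,\tau)\subset Q(2)$,
\begin{equation}\label{oscest}
(|v-v(z)|)_{P(z,\ell,\tau)}\le c\Big\{L\Gamma(z)+\frac\tau L\big(F(z)+\nu\Gamma(z)\big)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\phi\in C_0^\infty(B)$ with unit integral, and set
$$V_\lambda(s)=\lambda^{-3}\int v(y,s)\phi((y-x)/\lambda)dy,\qquad g(s)=\mathcal M_x|\nabla v|(x,s).$$
For a.a. $s$ and all $\lambda\le L$, the Poincar\'e inequality gives
$$(|v(\cdot,s)-V_\lambda(s)|)_{B(x,\lambda)}\le c\lambda g(s).$$
Hence $|V_\lambda(s)-V_{\lambda'}(s)|\le c\lambda g(s)$ for $\lambda/2\le\lambda'\le\lambda$. Summing over dyadic radii, we obtain
\begin{equation}\label{space}
(|v(\cdot,s)-V_L(s)|)_{B(x,\ell)}\le cLg(s),\qquad0<\ell\le L.
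\end{equation}
For a.a. $z$, inequality \eqref{space} holds at $s=t$, the point $x$ is a Lebesgue point of $v(\cdot,t)$, and $g(t)\le\Gamma(z)$. Letting $\ell\to0$ then yields $|v(z)-V_L(t)|\le cL\Gamma(z)$.

Next, test the momentum equation with $L^{-3}\phi((\cdot-x)/L)$ and use \eqref{means}. For $t-\tau<s<t$, this gives
$$|V_L(t)-V_L(s)|\le\frac cL\int\limits_{t-\tau}^t(f+\nu|\nabla v|)_{B(x,L)}ds'\le\frac{c\tau}L\big(F(z)+\nu\Gamma(z)\big).$$
It remains to add the last two bounds to the average of \eqref{space} over $]t-\tau,t[$.
\end{proof}

The following lemma turns closeness in the mean into uniform closeness. It is proved in the Appendix.

\begin{lemma}\label{key}
Let $\nu=1$. For every $\Lambda\ge1$ there is $c(\Lambda)\ge1$ with the following property. Let $\rho\ge2$ and $S=c(\Lambda)\rho^{672}$. For a.a. $z\in Q$ such that $U=|v(z)|$ satisfies
$$U\ge S,\qquad F(z)\le\Lambda U^2,\qquad\Gamma(z)\le S^{-2}U^2,$$
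we have $|v-v(z)|\le U/\rho$ a.e. in $Q(z,\rho/U)$.
\end{lemma}

We can now estimate the cubic quantity. In both of the next two lemmas, the dissipation enters to a power less than one.

\begin{lemma}\label{cubic1}
There is an absolute $k$ such that every suitable weak solution in $Q$ satisfies, for all $0<\eta<1$, $\rho\ge2$ and $0<r\le\frac14$,
\begin{equation}\label{C1}
C(r)\le C_\rho(r)+\eta Y(4r)+c(\eta)\rho^k.
\end{equation}
\end{lemma}

\begin{proof}
Rescale $Q(2r)$ to $Q(2)$. At almost every point of the rescaled set $Q(r)\setminus J_\rho$, one of the three assumptions of Lemma \ref{key} fails. So, there,
$$|v|^3\le S^3+\Lambda^{-\frac32}F^{\frac32}+S^3\Gamma^{\frac32}.$$
Integrating, using \eqref{max} and scaling back, we find
$$C(r)-C_\rho(r)\le c\Lambda^{-\frac32}Y(2r)+cS^3\big(1+E^{\frac34}(2r)\big).$$
Here $Y(2r)\le4Y(4r)$ and $E(2r)\le c(1+Y(4r))$. Choose $\Lambda$ large in terms of $\eta$. Young's inequality then bounds the right hand side by $\eta Y(4r)+c(\eta)S^{12}$, and we may take $k=12\cdot672$.
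\end{proof}

\begin{lemma}\label{cubic2}
Let $0\le\beta<\frac12$, $\gamma=3/(4-2\beta)$ and $0<\nu\le\min\{1,\mu\}$. Suppose that all jets of a $\nu$-solution in $Q(2r)$ satisfy $|b|\ell\le\mu(|b|r)^\beta$. Then, for every $\eta>0$,
\begin{equation}\label{C2}
C(r)\le\eta Y(2r)+c(\eta)\big\{1+\mu^{\frac3{1-\beta}}+(\mu^2E(2r))^\gamma\big\}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, $r=1$. Let $K\ge1$ and $U_0=\max\{1,(2K\mu)^{1/(1-\beta)}\}$. Take $z\in Q$ for which \eqref{oscest} holds and $U=|v(z)|\ge U_0$. Put
$$\ell=2\mu U^{\beta-1},\qquad\tau=\ell/U,\qquad L=K\ell.$$
Then $L\le1$ and $\tau\le1$, so $P(z,L,\tau)\subset Q(2)$. Since $U\ell>\mu U^\beta$, the cylinder $P(z,\ell,\tau)$ is not a jet with velocity $v(z)$. Thus the left hand side of \eqref{oscest} exceeds $U/2$. Multiplying by $U$ and using $\nu\le\mu$, we get
$$U^2\le c\big(K\mu U^\beta\Gamma(z)+K^{-1}F(z)\big).$$
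Since $3/(2-\beta)=2\gamma$, it follows that
$$|v|^3\le U_0^3+c(F/K)^{\frac32}+(cK\mu\Gamma)^{2\gamma}\qquad\text{a.e. in }Q.$$
Integrate, use H\"older's inequality and \eqref{max}, and choose $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Inequality \eqref{C1} with $\eta=\eta_0$ allows us to apply Lemma \ref{iter} with $H_0=c\rho^k+\sup_{r\le s\le1}C_\rho(s)$ and $H_1=0$. This bounds $Y(r)$ and $Y(2r)$ by the right hand side of \eqref{mainest}. The bound for $A(r)+E(r)$ follows from \eqref{energy}.

(i) The function $C$ is continuous on $]0,1]$. It is unbounded, since otherwise $G$ would be bounded by Lemma \ref{iter} and \eqref{energy}. Let $r_j$ be a point of maximum of $C$ on $[1/j,1]$. Then $C(r_j)\to\infty$ and $r_j\to0$. For large $j$, Lemma \ref{iter} with $H_0=C(r_j)$ gives $Y(4r_j)\le c(C(r_j)+Y(1))$. Hence, by \eqref{C1},
$$1-\frac{C_\rho(r_j)}{C(r_j)}\le c\eta+\frac{cY(1)+c(\eta)\rho^k}{C(r_j)}.$$
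Let $j\to\infty$ and then $\eta\to0$.

(ii) By Lemma \ref{iter}, there is $K\ge1$ with $G+D\le K$ on $]0,1]$. As the origin is singular, (F2) and \eqref{pressure} give
$$\varepsilon_1\le Y(\theta r)\le c\theta K+c\theta^{-2}C(r).$$
Taking $\theta$ small, we see that $C$ is bounded below on $]0,1]$ by a positive number. It remains to show that $C_\rho(r)\le cK^2/\rho$.

Let $z\in Q(r)\cap J_\rho$, $U=|v(z)|$ and $\ell=\rho/U$. We have $|v|\ge U/2$ a.e. in $Q(z,\ell)$, and this cylinder lies in $Q(\min\{1,r+\ell\})$. The bound on $A$ gives
$$\rho^2\ell=U^2\ell^3\le c_1K(r+\ell).$$
If $\rho^2\ge2c_1K$, it follows that $1/U\le2c_1Kr/\rho^3$. The bounds on $A$ and $E$ imply $\int_{Q(r)}|v|^{10/3}\le c(Kr)^{5/3}$, and therefore
$$C_\rho(r)\le\frac1{r^2}\Big(\frac{2c_1Kr}{\rho^3}\Big)^{\frac13}\int\limits_{Q(r)}|v|^{\frac{10}3}\le\frac{cK^2}\rho.$$
If $\rho^2<2c_1K$, the required bound follows from $C_\rho\le K$.
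\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
By H\"older's inequality, (a) implies (b) and (c). If the rescaled functions in (d) converge to a constant $b$, then the suprema in (b) and (c) are at least $a|b|$ for every $a>0$ and every $R$. So each of (b) and (c) implies (d).

Suppose that (a) fails. We claim that for every integer $j\ge2$ there are $z_j$ and $b_j\ne0$ with
$$Q(z_j,j/|b_j|)\subset Q(1/j),\qquad|v-b_j|\le|b_j|/j\quad\text{a.e. in }Q(z_j,j/|b_j|).$$
Assume this is false for some $j$, and let $Q(z,r)\subset Q(\frac1{4j})$. The solution rescaled from $Q(z,\frac1{2j})$ to $Q$ has $J_j=\emptyset$, so \eqref{mainest} gives $G(z,r)\le c(j^2Y(1)+j^k)$. This is (a), a contradiction, and the claim follows. Now take $r_j=1/|b_j|\le j^{-2}$ and a subsequence along which $b_j/|b_j|$ converges. We see that (d) fails.

To prove the last statement, we may rescale so that $R=1$. Let
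$$m(v)=\sup\{r|b|:\ Q(z,r)\subset Q,\ |v-b|\le|b|/2\text{ a.e. in }Q(z,r)\},$$
with $\sup\emptyset=0$. This number is at most twice the supremum in (b), and at most twice that in (c). If the statement is false, there are solutions $v_j$, $q_j$, singular at the origin, with $m(v_j)\le1/j$. For them $J_2=\emptyset$. Zooming in at the origin does not increase $m$, so by \eqref{mainest} we may assume that $Y_j(1)\le c$. Applying \eqref{mainest} in $Q(z,\frac12)$, we get $Y_j(z,r)\le c$ for all $z\in\overline{Q(1/2)}$ and $r\le\frac14$. By (F3), we may also assume that $v_j\to u$ in $L_3(Q(\frac34))$, where $u$ is suitable.

Suppose that $z\in\overline{Q(1/2)}$ and $|u|\le N$ in some cylinder with top centre $z$. For small $r$, \eqref{pressure} gives
$$\limsup_{j\to\infty}Y_j(z,\theta r)\le c\theta+c\theta^{-2}r^3N^3.$$
This is less than $\varepsilon_1$ if we choose first $\theta$ and then $r$ small. By (F2), for large $j$ the $v_j$ are bounded in a H\"older space on $Q(z,\theta r/2)$, and so they converge uniformly there.

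This applies to almost every $z\in Q(\frac12)$, with $u$ continuous near $z$. If $u(z)\ne0$, uniform convergence contradicts $m(v_j)\to0$. Hence $u=0$ a.e. in $Q(\frac12)$. But then the same argument applies to $z=0$ and shows that the origin is regular for $v_j$ when $j$ is large. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jets}]
For $r\le\frac14$, apply Lemma \ref{cubic2} with $\nu=1$ and $\mu=2M$. Note that $\gamma<1$ and
$$\frac{2\gamma}{1-\gamma}=\frac6{1-2\beta}\ge\frac3{1-\beta}.$$
Thus \eqref{energy} and Young's inequality give $C(r)\le\eta_0Y(4r)+c(\beta)M^{6/(1-2\beta)}$. Now \eqref{jet1} follows from Lemma \ref{iter} and \eqref{energy}.

Let $\beta=0$. Put $\nu=M^{-2}$, fix $t_1\in[-\frac14,0]$, and set
$$w(x,s)=\nu v(x,t_1+\nu s),\qquad p(x,s)=\nu^2q(x,t_1+\nu s).$$
This is a $\nu$-solution in $Q(\frac12)$. We mark its scaled quantities by the subscript $w$, so that $Y_w(\frac12)\le4\nu^2Y(1)$. A jet of $w$ with velocity $b$ corresponds to a jet of $v$ with velocity $b/\nu$ and the same radius. So Lemma \ref{cubic2} applies to $w$ with $\mu=\nu M=\sqrt\nu$. Together with \eqref{energy}, it gives for $r\le\frac18$
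$$C_w(r)\le\frac{\eta_0}8Y_w(2r)+c\big\{1+(\nu E_w(2r))^{\frac34}\big\}\le\eta_0Y_w(4r)+c,$$
where $c$ does not depend on $M$. By Lemma \ref{iter} and \eqref{energy},
$$A_w(r)+\nu E_w(r)\le c\big(1+\nu^2r^{\frac12}Y(1)\big),\qquad r\le\tfrac14.$$
In terms of $v$, this says that
\begin{equation}\label{short}
\esssup_{t_1-\nu r^2<t<t_1}\frac1r\int\limits_{B(r)}|v|^2dx+\frac1r\int\limits_{t_1-\nu r^2}^{t_1}\int\limits_{B(r)}|\nabla v|^2dxdt\le c\big(M^4+r^{\frac12}Y(1)\big).
\end{equation}
Varying $t_1$, we obtain $A(r)\le c(M^4+r^{1/2}Y(1))$ for $r\le\frac14$.

Next we claim that
\begin{equation}\label{Ebound}
E(r)\le c\big(M^5+M^{\frac32}r^{\frac12}Y(1)\big),\qquad0<r\le\tfrac12.
\end{equation}
If $Mr\le\frac14$, use \eqref{short} with $t_1=0$ and radius $Mr$; its time interval is then exactly $]-r^2,0[$. If $Mr>\frac14$, use $E(r)\le2ME(\frac12)\le cM(1+Y(1))$.

Finally, apply Lemma \ref{cubic2} to $v$ with $\nu=1$ and $\mu=M$. Since $M^{3/2}E^{3/4}\le M^{21/4}+M^{1/4}E$, estimate \eqref{Ebound} gives
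$$C(r)\le\eta_0Y(4r)+c\big(M^{\frac{21}4}+M^{\frac74}r^{\frac12}Y(1)\big),\qquad r\le\tfrac14.$$
By Lemma \ref{iter}, $Y(r)\le c(M^{21/4}+M^{7/4}r^{1/2}Y(1))$. The bounds for $A$, $E$ and $Y$ together give \eqref{jet2}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{key}}

In this proof, constants may depend on $\Lambda$. With $c_*$ from Lemma \ref{low} and a number $N\ge2$ to be chosen in terms of $\Lambda$ only, put
$$\lambda=8c_*\rho^2,\qquad\ell=2\lambda^2,\qquad\sigma=N\ell^4,\qquad S=(N\sigma^6)^7.$$
Then $S$ is a constant multiple of $\rho^{672}$, and $2\ell\le\sigma\le S/2$.

Let $z$ satisfy \eqref{oscest} and the assumptions of the lemma. Since $U\ge S$, we have $Q(z,S/U)\subset Q(2)$. Shift $z$ to the origin and rescale by $1/U$, keeping the notation $v$, $q$, $f$. The new solution is suitable in $Q(S)$, and $b=v(0)$ is a unit vector. We must show that $|v-b|\le1/\rho$ a.e. in $Q(\rho)$. From \eqref{means},
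\begin{equation}\label{A1}
(f^{\frac{10}7})_P\le c\qquad\text{for every }P=P(0,\ell',\tau)\subset Q(S).
\end{equation}
From \eqref{oscest}, with $L=S$ and $\tau=\sigma^2$,
\begin{equation}\label{A2}
(|v-b|)_{Q(\sigma)}\le c\big(S^{-1}+\sigma^2S^{-1}\big)\le c\sigma^2S^{-1}.
\end{equation}

We first estimate the velocity. By \eqref{A1}, the solution rescaled from $Q(2\sigma)$ to $Q$ has $X\le c\sigma^2$ in Lemma \ref{low}. Therefore
$$\big((|v-b|^{\frac{10}3})_{Q(\sigma)}\big)^{\frac3{10}}\le c\sigma.$$
Interpolate between this bound and \eqref{A2}, using $\frac7{20}=\frac1{14}+\frac{13}{14}\cdot\frac3{10}$. As $|Q(\sigma)|=c\sigma^5$, we obtain
\begin{equation}\label{A3}
\big\||v-b|^2\big\|_{L_{10/7}(Q(\sigma))}\le c\sigma^{\frac72}\big(\sigma^2S^{-1}\big)^{\frac17}\sigma^{\frac{13}7}\le c\sigma^6S^{-\frac17}=\frac cN.
\end{equation}

Now consider the pressure. In $Q(\sigma)$, write $q=q_1+h$, where
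$$q_1=\mathcal R_i\mathcal R_j\big(\chi_{B(\sigma)}(v-b)_i(v-b)_j\big)$$
and $\mathcal R_i$ are the Riesz transforms. Since ${\rm div}\,v=0$, we have
$$-\Delta q={\rm div}\,{\rm div}\,\big((v-b)\otimes(v-b)\big).$$
So $h(\cdot,t)$ is harmonic in $B(\sigma)$ for a.a. $t$, and $h_0(t)=h(0,t)$ belongs to $L_{3/2}(-\sigma^2,0)$. By the Calder\'on-Zygmund inequality and \eqref{A3},
$$\|q_1\|_{L_{10/7}(Q(\sigma))}\le c/N.$$

Let $P_0=P(0,\ell,\ell)$ and $P_1=P(0,\sigma,\ell)$. The Calder\'on-Zygmund inequality at each time and \eqref{A1} give
$$(|h|^{\frac{10}7})_{P_1}\le c\big(|q|^{\frac{10}7}+|v-b|^{\frac{20}7}\big)_{P_1}\le c.$$
The gradient estimate for harmonic functions shows that
$$|h(x,t)-h_0(t)|\le c\frac\ell\sigma(|h(\cdot,t)|)_{B(\sigma)},\qquad x\in B(\ell).$$
Hence $\|h-h_0\|_{L_{10/7}(P_0)}\le c(\ell/\sigma)|P_0|^{7/10}\le c\ell^4/\sigma=c/N$. Altogether,
\begin{equation}\label{A4}
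\big\||v-b|^2+|q-h_0|\big\|_{L_{10/7}(P_0)}\le c/N.
\end{equation}

It remains to pass to the moving frame. Set
$$w(y,t)=v(y+bt,t)-b,\qquad p(y,t)=q(y+bt,t)-h_0(t).$$
If $(y,t)\in Q(\lambda)$, then $(y+bt,t)\in P_0$. By Galilean invariance, $w$, $p$ is a suitable weak solution in $Q(\lambda)$. By \eqref{A4}, its rescaling to $Q$ has $X\le c\lambda^{-3/2}/N\le c/N$. Fix $N$ so that $c/N\le\varepsilon_*$. Lemma \ref{low} then gives
$$|w|\le c_*/\lambda\le1/\rho\qquad\text{a.e. in }Q(\lambda/4)\supset Q(2\rho^2).$$
If $(x,t)\in Q(\rho)$, then $(x-bt,t)\in Q(2\rho^2)$. Thus $|v-b|\le1/\rho$ a.e. in $Q(\rho)$, as required. \qed

\end{document}
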